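# The Time–Squeezing Law for Parametric Excitation of a Many-Body Spin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a spin-1 condensate of $N$ atoms can be squeezed by varying only its quadratic Zeeman energy. Quenches and resonant sinusoidal modulation saturate at $\xi^2\propto N^{-1/2}$. We give an explicit bounded drive that reaches $\xi^2\simeq(2/3)^{3/4}[N(\tau-\frac14\ln N)]^{-1/2}$, where $\tau$ is the duration in units of the spin interaction time. This law holds up to $\tau=N^{1-\delta}$ for any $\delta>0$, so it comes arbitrarily close to the Heisenberg exponent. We prove that no drive does better, even in the prefactor, for durations below $\frac34\ln N$. The same holds at all subpolynomial durations for drives that amplify the fluctuations in a single pass.

---

Spin-changing collisions in a Bose condensate generate spin-nematic squeezing [1], which can improve interferometers beyond the projection noise limit [2]. Hoang *et al.* [3] showed that this squeezing can be driven parametrically from the ground state by modulating the magnetic field strength. They measured $-5$ dB, and their simulations indicated about $-20$ dB for 40000 atoms. Here we ask what the best modulation is and what limits it.

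Much is known about particular drives. After a quench, nonlinear terms restrict the squeezing to order $N^{-1/2}$ [4]. One-axis twisting reaches $N^{-2/3}$ in a time of order $N^{1/3}$ [5]. Twist-and-turn dynamics has the fastest initial rate [6,7], but ends when the state bends away from a great circle [6,8]. For static Hamiltonians the attainable depth depends on the anisotropy of the unstable fixed point [9]. Optimized pulse sequences and ramps do better in numerical studies [10–13], and a time-optimal preparation of stationary squeezed states is known in the harmonic approximation [14]. To our knowledge, these works give neither the dependence of the optimum on the available time nor a bound on all drives that includes the nonlinearity.

In this work we obtain both from the many-body Hamiltonian. The key observation is that the leading correction to Bogoliubov theory has a definite sign. Changing the drive cannot cancel it within one amplification, but slow amplification reduces it by a calculable amount.

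We use the single-mode Hamiltonian of Ref. [3], with $\hbar=1$:

$$
H=\frac{c}{2N}\,\mathbf S^2-q(t)\,N_0 . \tag{1}
$$

All atoms start in $m_F=0$. A *drive* is any integrable real function $q(t)$. It may depend on $N$ and has no limit on amplitude or bandwidth. We set $\mathcal N=N+\frac32$ and $c_N=c\mathcal N/N$, measure time in units of $1/|c_N|$, and write $u=2q/c_N$. The Wineland parameter $\xi^2$ is evaluated at time $\tau$ and minimized over the spin-nematic quadrature (Methods).

**Parametric squeezing**

In Bogoliubov theory, each pair of transverse quadratures $(X,P)$ evolves according to

$$
\dot X=\tfrac u2P,\qquad \dot P=-\left(2+\tfrac u2\right)X. \tag{2}
$$

Let $M(t)$ be the fundamental matrix of Eq. (2), and call $G(t)=\|M(t)\|^2$ the *gain*. This approximation predicts $\xi^2=1/G$, with $G\le e^{2t}$.

The exact Hamiltonian also contains the quartic term $-X^2(X^2+P^2)/2\mathcal N$. Let $\beta=(\beta_X,\beta_P)$ be the amplified solution of Eq. (2), with $|\beta(0)|=1$. The quartic term imprints on the amplified quadrature a phase with coefficient

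$$
\Lambda(t)=\frac1{2\mathcal N}\int_0^t\beta_X^2\,|\beta|^2\,dt' . \tag{3}
$$

Under conditions stated in the Supplementary Information, the resulting squeezing is

$$
\xi^2=(1+o(1))\,\frac{1+32\Lambda(\tau)^2}{|\beta(\tau)|^2}. \tag{4}
$$

Every solution of Eq. (2) obeys $d|\beta|^2/dt=-4\beta_X\beta_P$, whatever the drive. Hence $\dot\Lambda\ge(d|\beta|^2/dt)^2/32\mathcal N$. The Cauchy–Schwarz inequality then gives, for $t_1<t_2\le\tau$,

$$
\Lambda(\tau)\ge\frac{\left(|\beta(t_2)|^2-|\beta(t_1)|^2\right)^2}{32\,\mathcal N\,(t_2-t_1)} . \tag{5}
$$

The least distortion therefore occurs when the gain grows linearly in time, after a short exponential start.

To realize this growth, put $\sigma=\tau-\frac14\ln N$ and $t_0=\frac14\ln[N/(\sqrt6\,\sigma)]$, and apply a quench followed by a Lorentzian ramp:

$$
\frac{q(t)}{c_N}=\begin{cases}-1,&0\le t<t_0,\\[1mm] \dfrac{2}{1+[1+4(t-t_0)]^2},&t_0\le t\le\tau.\end{cases} \tag{6}
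$$

This drive satisfies $|q|\le|c_N|$. It changes sign, so it requires microwave dressing.

**Theorem.** *Fix $\delta>0$, and let $N\to\infty$ with $\sigma\to\infty$. Put $\kappa=(2/3)^{3/4}\approx0.738$.*

*(a) If $\tau\le N^{1-\delta}$, the drive (6) gives*

$$
\xi^2=\frac{\kappa+o(1)}{\sqrt{N\sigma}} . \tag{7}
$$

*(b) If $\tau\le(\frac34-\delta)\ln N$, every drive gives $\xi^2\ge(\kappa-o(1))/\sqrt{N\sigma}$, uniformly in the drive.*

*(c) If $\tau=N^{o(1)}$, the same lower bound holds for every single-pass drive. By this we mean that $G(t)\le N^{3/2-\delta}$ and $G(s)\le N^{o(1)}G(t)$ for all $s\le t\le\tau$.*

Part (b) does not assume that the state stays Gaussian or that the condensate stays undepleted. Part (c) includes the drive (6). It also includes any fixed periodic drive inside an instability zone, up to the stated gain.

**Discussion**

Equation (4) allows a comparison with the standard drives.

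| Drive | Duration $\tau$ | Best $\xi^2$ |
|---|---|---|
| Resonant sinusoid (rotating-wave estimate) | $\simeq(4J)^{-1}\ln N$ | $1.04\,(JN)^{-1/2}$ |
| Quench to $q=-c_N$ | $\simeq\frac14\ln N$ | $1.04\,N^{-1/2}$ |
| Quench to $q=0$ | $\propto N^{1/3}$ | $\propto N^{-2/3}$ |
| Drive (6) | $\lambda\ln N$, $\lambda>\frac14$ | $0.738\,[(\lambda-\frac14)N\ln N]^{-1/2}$ |
| Drive (6) | $N^a$, $0<a<1$ | $0.738\,N^{-(1+a)/2}$ |

For the sinusoid, $J=J_1(2q_m/f)$, where $q_m$ and $f$ are the modulation amplitude and frequency, both in Hz. Averaging over the fast rotation gives $|\beta|^2=e^{2Jt}$ and $\Lambda=|\beta|^4/16JN$. For the quench to $q=-c_N$, the same expressions hold with $J=1$ and without averaging.

The nominal parameters of Ref. [3] give $J\approx0.29$ and an optimum of $-20$ dB after about 0.2 s, which matches the level reported from their simulations. In the same time, Eq. (7) gives $-28$ dB. These numbers are leading-order estimates for a closed system. At the 1.5 s lifetime of that experiment, atom loss would dominate.

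The lower bound also separates parametric from direct control. Bogoliubov theory promises $\xi^2\sim1/N$ at $\tau=\frac12\ln N$, but part (b) shows that no choice of $q(t)$ gets below order $(N\ln N)^{-1/2}$ by then. Pulses that tilt the mean spin can synthesize two-axis countertwisting [15] and lie outside the theorem. Some such additional control is necessary for Heisenberg scaling on this time scale.

The results carry over to the Lipkin–Meshkov–Glick Hamiltonian $\chi J_x^2-K(t)J_z$, which describes bosonic Josephson junctions and twist-and-turn experiments. There $\tau=(N+1)|\chi| t/2$ and $\kappa=(2/9)^{1/4}$.

One question remains open. At durations that are a power of $N$, we prove that Eq. (7) is attained, but it is shown to be optimal only among the drives to which Eq. (4) applies. Beyond $\frac34\ln N$, a drive could amplify, de-amplify and amplify again, using the first pass to pre-distort the state. We do not exclude that this does better.

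In summary, parametric control alone can pass the $N^{-1/2}$ limit of quenches and resonant modulation, and can approach Heisenberg scaling. The drive (6) does so with a bounded field, and is optimal in the regimes (b) and (c).

## Methods

The dynamics stays in the sector $S_z=0$, spanned by states $|k\rangle$ with $k$ pairs of $m_F=\pm1$ atoms. Define $K_0=(N_++N_-+1)/2$ and $K_+=K_-^\dagger=a_+^\dagger a_-^\dagger$. We represent the sector by rotation-invariant wave functions of a planar oscillator with vector quadratures $X,P$. Then

$$
K_0=\tfrac14(X^2+P^2),\qquad X^2=2K_0+K_++K_- .
$$

Put $E=(\mathbf S^2+1)/2\mathcal N\ge0$, and set $E=0$ on the unphysical levels $k>N/2$. Up to a constant, $H=\pm(E+uK_0)$ in our time unit. Complex conjugation exchanges the two signs and preserves $\xi^2$, so we take the plus sign.

Let $K=k+\frac12$ and $\ell=\mathcal N-2K-1$. The matrix elements of $\mathbf S^2$ [3] give

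$$
\langle k|E|k\rangle=2K-\frac{4K^2}{\mathcal N},\qquad \langle k+1|E|k\rangle=\langle k+1|K_+|k\rangle\frac{\sqrt{\ell^2-1/4}}{\mathcal N}.
$$

Replacing the square root by $\ell$ gives exactly $X^2-\{K_0,X^2\}/\mathcal N$. The difference between the square root and $\ell$ is $\mathcal N^{-1}$ times a function of $s=(K+\frac12)/\mathcal N$. This function is analytic and bounded for $|s|\le\frac14$, uniformly in $N$. Its Taylor polynomial defines, for each $p\ge1$,

$$
E_p=X^2-\frac{\{K_0,X^2\}}{\mathcal N}+R_p,\qquad R_p=\sum_{j<p}\frac{r_j}{\mathcal N^{2+j}}\left[(K_0-\tfrac12)^jK_++\text{h.c.}\right], \tag{8}
$$

with bounded real coefficients $r_j$. The error satisfies

$$
\|(E-E_p)\psi\|\le C_p\|K_0(K_0/N)^p\psi\|. \tag{9}
$$

Indeed, $E-E_p$ is tridiagonal. For $s\le\frac18$ its entries obey this bound by Taylor's theorem. For $s>\frac18$ the entries of $E$ and $E_p$ obey it separately.

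The measured quadrature is $S_\theta=e^{2i\theta K_0}S_xe^{-2i\theta K_0}$, which has zero mean. The mean spin on its SU(2) sphere has length $|N-3\langle k\rangle|\le N$. Axial symmetry gives $\langle S_x^2\rangle=\langle\mathbf S^2\rangle/2$. With $E_\theta=e^{2i\theta K_0}Ee^{-2i\theta K_0}$, we therefore have

$$
\xi^2=\min_\theta\frac{N\langle S_\theta^2\rangle}{(N-3\langle k\rangle)^2}=\min_\theta\frac{N\left(\mathcal N\langle E_\theta\rangle-\frac12\right)}{(N-3\langle k\rangle)^2}\ \ge\ \min_\theta\langle E_\theta\rangle-\frac1{2N}. \tag{10}
$$

---

# Supplementary Information

We first control the many-body evolution beyond Bogoliubov theory, and then prove the three parts of the theorem. The propagation estimate combines two standard tools, an expansion about the linear flow [16] and a WKB phase. We prove it in full because it must be uniform in the drive.

For a polynomial, or a differential operator with polynomial coefficients, $O(y)$ means that the degree is bounded and all coefficients are $O(y)$. Constants never depend on $N$ or on the drive.

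## Dynamics Beyond the Bogoliubov Approximation

### Moving Frame

Let $e_1,e_2$ be a positively oriented orthonormal basis of the $(X,P)$ plane, and let $0<\varepsilon\le1$. Put

$$
\beta(t)=\varepsilon M(t)e_1,\qquad \alpha(t)=\varepsilon^{-1}M(t)e_2 .
$$

Their Wronskian is $\beta_X\alpha_P-\beta_P\alpha_X=1$. Let $b\in\mathbb R^2$ and $a=-i\nabla_b$. There is a Gaussian unitary $W(t)$ that solves the Schrödinger equation for $X^2+uK_0$ and satisfies

$$
W^\dagger XW=\beta_Xb+\alpha_Xa,\qquad W^\dagger PW=\beta_Pb+\alpha_Pa .
$$

The initial state is $W(0)\phi_\varepsilon$, where $\phi_\varepsilon(b)=\pi^{-1/2}\varepsilon\, e^{-\varepsilon^2|b|^2/2}$. A small $\varepsilon$ magnifies the center of the initial wave function.

Define $\Lambda$ by Eq. (3) with this $\beta$, and set

$$
\Phi=1+\Lambda,\qquad x=|\beta_X|+\Phi|\alpha_X|,\qquad r=|\beta|+\Phi|\alpha|\ge1,
$$

$$
\rho=\frac{|\alpha_X|xr^2+|\alpha|x^2r}{N}+\frac{r^2}{N^2},\qquad \eta=\sup_{t\le\tau}\frac{r^2}{N}+\int_0^\tau\rho\,dt .
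$$

Let $U(t,s)$ be the exact propagator.

**Lemma 1.** *Suppose $\tau\le N$ and $\eta\le N^{-\nu}$ for a fixed $\nu>0$. There is a real rotation-invariant polynomial*

$$
F(t,b)=\Lambda(t)|b|^4+O(\eta\Phi(t)),\qquad F(0,b)=0,
$$

*with the following property. Put $Z(t)=W(t)e^{iF(t,b)}$. For all $s,t\in[0,\tau]$, and all $f$ in a bounded set of rotation-invariant Schwartz functions,*

$$
U(t,s)Z(s)f=Z(t)(f+\tilde f)+O(N^{-10}).
$$

*Every Schwartz seminorm of $\tilde f$ is $O(\eta)$, and the last error is in Hilbert-space norm.*

*Proof.* Fix $p\ge12/\nu$. Write $V=W^\dagger(E_p-X^2)W$ as a sum of ordered products of the components of $\beta_Xb+\alpha_Xa$ and $\beta_Pb+\alpha_Pa$. Let $h(t;b,a)$ be the real polynomial obtained by letting these factors commute.

Substitute for $a$ a polynomial in $b$ of size $O(\Phi)$. Each factor $X$ is then $O(x)$, and each factor $P$ is $O(r)$. The contribution of $R_p$ is $O(r^2/N^2)$. For two such substitutions $v,v'$, Eq. (8) gives

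$$
h(t;b,0)=-\dot\Lambda|b|^4+O(\rho),\qquad h(t;b,v)-h(t;b,v')=O(\rho\|v-v'\|), \tag{S1}
$$

where $\|\cdot\|$ is the largest modulus of a coefficient.

We solve the Hamilton–Jacobi equation approximately by the iteration

$$
F_0=\Lambda|b|^4,\qquad F_{j+1}(t)=-\int_0^th(t';b,\nabla F_j)\,dt' .
$$

Since $\Phi$ is nondecreasing, Eq. (S1) and induction give $F_{j+1}-F_j=O(\eta^{j+1}\Phi(t))$ for each fixed $j$. Also $\Phi\le N^2$. Taking $F=F_p$, we obtain

$$
\partial_tF+h(t;b,\nabla F)=O(\rho\,\eta^p\Phi)=O(\rho).
$$

The generator in the frame $Z$ is $L=e^{-iF}Ve^{iF}+\partial_tF$. The conjugation replaces $a$ by $\nabla F+a$. Expand each ordered product in these two summands.

- The terms containing no operator $a$ sum to $h(t;b,\nabla F)$.
- Every other term from the quartic part contains a factor $\alpha_Xa$ in place of an $X$, or $\alpha_Pa$ in place of a $P$. Its remaining factors are $O(x)$ or $O(r)$, as above.
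- The terms from $R_p$ are $O(r^2/N^2)$.

Hence $L=O(\rho)$.

Now define $f_0=f$ and $f_{j+1}(t)=-i\int_s^tLf_j\,dt'$. Every seminorm of $f_j$ is $O(\eta^j)$. The vector $Z(t)\sum_{j\le p}f_j(t)$ solves the exact Schrödinger equation up to two errors. The first is $ZLf_p$, whose norm integrates to $O(\eta^{p+1})$. The second comes from $E-E_p$. Since $Z^\dagger K_0Z=O(r^2)$, Eq. (9) bounds its integral by $O(\tau N\eta^p)$. Both are $O(N^{-10})$, and Duhamel's formula finishes the proof. ∎

### Squeezing Formula

Assume the hypotheses of Lemma 1, and evaluate all quantities at time $\tau$. The angle $\theta$ selects a unit vector $n$ in the $(X,P)$ plane. Put

$$
\beta_n=n\cdot\beta,\qquad \alpha_n=n\cdot\alpha,\qquad x_n=|\beta_n|+\Phi|\alpha_n| .
$$

The Wronskian gives

$$
1\le|\beta_n||\alpha|+|\alpha_n||\beta|\le x_n\max\left(|\alpha|,|\beta|/\Phi\right)\le x_nr. \tag{S2}
$$

In particular, $1/N\le\eta x_n^2$.

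In the rotated version of Eq. (8), the anticommutator contributes $O(x_n^2r^2/N)$ and $R_p$ contributes $O(r^2/N^2)$. Both are $O(\eta x_n^2)$. So is the effect of replacing $F$ by $\Lambda|b|^4$. On bounded sets of Schwartz functions, and up to a norm error $O(N^{-10})$, it follows that

$$
Z^\dagger E_\theta Z=\left|(\beta_n+4\Lambda\alpha_n|b|^2)\,b+\alpha_na\right|^2+O(\eta x_n^2). \tag{S3}
$$

**Lemma 2.** *If also $\varepsilon=1$, then $\xi^2=(1+O(\eta))\lambda_{\min}(\Sigma)$, where*

$$
\Sigma=(\beta+8\Lambda\alpha)(\beta+8\Lambda\alpha)^T+(1+32\Lambda^2)\,\alpha\alpha^T,\qquad \det\Sigma=1+32\Lambda^2 .
$$

*In particular, Eq. (4) holds whenever $\Phi|\alpha|=o(|\beta|)$ at time $\tau$.*

*Proof.* By Lemma 1, the final state is $Z(\phi_1+\tilde f)+O(N^{-10})$. Also $\|E\|=O(N)$. In the state $\phi_1$, the means of $|b|^2,|b|^4,|b|^6$ and $a^2$ are $1,2,6$ and $1$. The terms linear in $a$ have zero mean because $\phi_1$ is real. The leading operator in Eq. (S3) therefore has mean

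$$
\beta_n^2+16\Lambda\beta_n\alpha_n+(96\Lambda^2+1)\alpha_n^2=n^T\Sigma n .
$$

This is comparable to $x_n^2$, uniformly in $n$ and $\Lambda$, so all errors are relative errors of size $O(\eta)$. Since $\langle k\rangle=O(r^2)=O(\eta N)$, Eq. (10) gives the first claim.

If $\Phi|\alpha|=o(|\beta|)$, then $\operatorname{tr}\Sigma\sim|\beta|^2$. Using $|\alpha||\beta|\ge1$, we also get $\det\Sigma=o((\operatorname{tr}\Sigma)^2)$. Thus $\lambda_{\min}\sim\det\Sigma/\operatorname{tr}\Sigma$, which is Eq. (4). ∎

## The Optimal Drive

Here we prove part (a). Take $\varepsilon=1$, and put $G_0=e^{2t_0}=[N/(\sqrt6\sigma)]^{1/2}$.

For $t\le t_0$ we have $u=-2$, and we choose

$$
\beta=e^t(1,-1)/\sqrt2,\qquad \alpha=e^{-t}(1,1)/\sqrt2 .
$$

For $t\ge t_0$, put $z=1+4(t-t_0)$ and $y=(1+z^2)/2$, so that $u=2/y$. Substitution in Eq. (2) verifies that

$$
\beta=\sqrt{G_0/2}\;y^{-1/4}(1,-z),\qquad |\beta|^2=G_0\sqrt y,\qquad \beta_X^2|\beta|^2=G_0^2/2 .
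$$

Since $\tau-t_0\sim\sigma$, we find

$$
\Lambda(\tau)\sim\frac{G_0^2\sigma}{4N}=\frac1{\sqrt{96}},\qquad |\beta(\tau)|^2\sim2\sqrt2\,G_0\sigma=\left(\frac{8N\sigma}{\sqrt6}\right)^{1/2}. \tag{S4}
$$

It remains to check the hypotheses of Lemma 2. Write

$$
\alpha=\frac{(-\beta_P,\beta_X)}{|\beta|^2}+\gamma\beta,\qquad \gamma(t_0)=0 .
$$

The symmetric part of the matrix in Eq. (2) has norm one, so $|\dot\gamma|\le2/|\beta|^2$. Hence $\gamma=O(\eta_0)$, where $\eta_0=(\ln N)/G_0$. During the ramp we also have $|\beta||\beta_X|=G_0/\sqrt2$. It follows that

$$
|\alpha_X|=O(\eta_0|\beta_X|),\qquad |\alpha|=O(\eta_0|\beta|).
$$

As $\Phi=O(1)$, the ramp has $\rho=O(\eta_0\dot\Lambda+|\beta|^2/N^2)$. The initial quench has $\rho=O(e^{2t}/N)$. Together with Eq. (S4), these bounds give

$$
\eta=O\left(\sqrt{\sigma/N}\,\ln N\right)\le N^{-\delta/3}
$$

for large $N$. Equation (4) therefore applies, and

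$$
\xi^2\sim\frac43\left(\frac{\sqrt6}{8N\sigma}\right)^{1/2}=\frac{\kappa}{\sqrt{N\sigma}} .
$$

This proves part (a). ∎

## Lower Bound on the Squeezing

Here we prove parts (b) and (c). In both, $\tau=N^{o(1)}$. We may decrease $\delta$, and we assume $\delta\le1/10$.

### Geometry of the Linear Flow

Let $g=\max_{t\le\tau}G(t)$ be attained at $t_*$. Choose $e_1,e_2$ as the right singular vectors of $M(t_*)$. Then $\beta_0=Me_1$ and $\alpha_0=Me_2$ satisfy $|\beta_0(t_*)|^2=g$ and $|\alpha_0(t_*)|^2=1/g$. Write $\bar\beta_0(t)=\max_{s\le t}|\beta_0(s)|\ge1$.

**Lemma 3.** *After decreasing $\delta$ if necessary, there is a number $\vartheta\ge1$ such that, for all $t\le\tau$,*

$$
|\alpha_0(t)|\,\bar\beta_0(t)\le\vartheta,\qquad |\alpha_0(t)|^2\le\vartheta+\vartheta^2/g,\qquad g\vartheta^2\le N^{3/2-2\delta}. \tag{S5}
$$

*Proof in case (b).* Take $\vartheta=e^\tau/\sqrt g$, which gives the third inequality. Between times $s$ and $t$, the length of any solution changes by a factor of at most $e^{|t-s|}$.

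For $t\le t_*$, this gives $|\alpha_0|\le e^{t_*-t}/\sqrt g$, while $|\alpha_0|$ and $\bar\beta_0$ are both at most $e^t$. For $t\ge t_*$, we use $e^{t_*}\ge\sqrt g$ to get $|\alpha_0|\le e^\tau/g$, while $\bar\beta_0=\sqrt g$. The first two inequalities follow in both ranges.

*Proof in case (c).* Let $D=N^{o(1)}\ge1$ satisfy $G(s)\le DG(t)$ for $s\le t$, and put $\bar G=\max_{s\le t}G(s)$. If $\bar G\le2D$, then $|\alpha_0|\bar\beta_0\le2D$.

Otherwise, $G\ge\bar G/D>2$ throughout the interval between $t$ and $t_*$. In the eigenbasis of $M^TM$, the off-diagonal entry of $d(M^TM)/dt$ has modulus at most $2$. The eigenvectors therefore turn at a rate of at most $2/(G-G^{-1})\le3/G$. Over this interval they turn by at most $3\tau D/\bar G$, so

$$
|\alpha_0(t)|\le G(t)^{-1/2}+\frac{3\tau D\,G(t)^{1/2}}{\bar G}\le\frac{\sqrt D+3\tau D}{\sqrt{\bar G}} .
$$

Since $\bar\beta_0\le\sqrt{\bar G}$, in either case $|\alpha_0|\le|\alpha_0|\bar\beta_0\le5\tau D$. Take $\vartheta=(5\tau D)^2=N^{o(1)}$. ∎

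### Choice of Frame

Suppose first that $g\le N^{(1-\delta)/2}$, and take $\varepsilon=1$. Then $\Lambda$ and $\eta$ are both $O(\tau g^2/N)\le N^{-\delta/2}$. Lemma 2 and $\lambda_{\min}\ge\det\Sigma/\operatorname{tr}\Sigma$ give $\xi^2\gtrsim1/g$. This exceeds the claimed bound by a power of $N$.

From now on, let $g>N^{(1-\delta)/2}$. Equation (S5) then gives $\vartheta\le N^{1/2-3\delta/4}$. Choose

$$
w=\min\left(g,\ g^{1/2}N^{(1+\delta)/4}\right),\qquad \varepsilon^2=w/g .
$$

Then $\max_t|\beta|^2=w\ge N^{(1-\delta)/2}$. With $\bar\beta=\varepsilon\bar\beta_0$, Eq. (S5) yields

$$
|\alpha|\bar\beta\le\vartheta,\qquad \frac{\vartheta w}{N}\le N^{-3\delta/4},\qquad |\alpha|^2\le\frac{g\vartheta+\vartheta^2}{w}\le2N^{1/2-3\delta/4}. \tag{S6}
$$

Since $\Lambda(t)\le\tau\bar\beta(t)^4/N$, we also have

$$
\Phi|\alpha|\le|\alpha|+\tau\frac{\vartheta w}{N}\bar\beta=|\alpha|+o(\bar\beta). \tag{S7}
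$$

Thus $r\le|\alpha|+2\bar\beta$, and

$$
\rho=O\left(\frac{|\alpha|^4+\vartheta w}{N}+\frac{r^2}{N^2}\right).
$$

By Eq. (S6), $\eta=O(\tau N^{-3\delta/4})\le N^{-\delta/2}$. Lemma 1 therefore applies in this frame to every drive under consideration.

### Moderate Gain

Suppose $g\le N^{(1+\delta)/2}$, so that $\varepsilon=1$. At the final time, $|\alpha|\le\vartheta/\sqrt g=o(\sqrt g)$. Equation (S7) then gives $\operatorname{tr}\Sigma\le(1+o(1))g$, and Lemma 2 yields

$$
\xi^2\ge(1-o(1))\frac{1+32\Lambda(\tau)^2}{g}.
$$

If $g\le\sqrt{N\sigma}$, the claim follows because $\kappa<1$.

Otherwise, apply Eq. (5) with $t_1=\frac14\ln N$ and $t_2=t_*$. Here $|\beta(t_1)|^2\le\sqrt N=o(g)$ and $0<t_2-t_1\le\sigma$. Hence $\Lambda(\tau)\ge(1-o(1))g^2/32N\sigma$, and

$$
\xi^2\ge(1-o(1))\left(\frac1g+\frac{g^3}{32N^2\sigma^2}\right)\ge\frac{\kappa-o(1)}{\sqrt{N\sigma}} .
$$

The expression in parentheses is smallest at $g^4=32N^2\sigma^2/3$.

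The same computation, with $g$ replaced by $|\beta(\tau)|^2$, proves the bound at any duration for every drive that satisfies Eq. (4).

### Large Gain

Suppose $g>N^{(1+\delta)/2}$, so that $\varepsilon<1$. The bulk of the state may now be far outside the perturbative regime. We show that its center alone already carries too much noise.

Equation (5), applied between $0$ and $t_*$, gives

$$
\Lambda(\tau)\gtrsim\frac{w^2}{N\tau}=\frac{gN^{(\delta-1)/2}}{\tau}\ge\frac{N^\delta}{\tau}\to\infty. \tag{S8}
$$

Let $\psi$ be the final state, and take the test vector $\zeta=Z(\tau)\phi_1$. Because $E_\theta\ge0$, the Cauchy–Schwarz inequality gives

$$
\langle\psi|E_\theta|\psi\rangle\ge\frac{|\langle E_\theta\zeta|\psi\rangle|^2}{\langle\zeta|E_\theta|\zeta\rangle}. \tag{S9}
$$

By Eq. (S3), the denominator is $O(x_n^2)$.

For the numerator, the terms of Eq. (S3) that contain $\alpha_na$ are $O(x_n^2/\Phi)=o(x_n^2)$. Therefore

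$$
E_\theta\zeta=x_n^2Z(\tau)\left(f+o(1)\right)+O(N^{-10}),\qquad f=x_n^{-2}|b|^2\left(\beta_n+4\Lambda\alpha_n|b|^2\right)^2\phi_1\ge0 .
$$

Here $f$ is bounded, and $o(1)$ is small, in every Schwartz seminorm. We propagate this vector backward with Lemma 1 and use $x_n^2\le N$:

$$
\langle E_\theta\zeta|\psi\rangle=x_n^2\int\left(f+o(1)\right)\phi_\varepsilon\,d^2b+O(N^{-9}).
$$

Pointwise, $\varepsilon\phi_1\le\phi_\varepsilon\le\varepsilon$. The $o(1)$ term is small in $L^1$, so it contributes $o(\varepsilon)$ to the integral. The main term contributes at least

$$
\varepsilon\int f\phi_1\,d^2b=\varepsilon\,\frac{(\beta_n+8\Lambda\alpha_n)^2+32\Lambda^2\alpha_n^2}{x_n^2}\gtrsim\varepsilon .
$$

The error $O(N^{-9})$ is negligible, because $x_n^2$ and $\varepsilon^2$ both exceed $1/N$. Equation (S9) now gives $\langle E_\theta\rangle\gtrsim\varepsilon^2x_n^2$, uniformly in $\theta$.

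At the final time, $|\alpha|\le\vartheta/\sqrt w$ and $|\beta|\le\sqrt w$. Combining these bounds with Eqs. (S2) and (S8), we obtain

$$
\varepsilon^2x_n^2\ge\min\left(\frac{w^2}{g\vartheta^2},\frac{\Phi^2}{g}\right)\gtrsim\min\left(N^{-1/2+2\delta},\frac{N^{-1/2+3\delta/2}}{\tau^2}\right).
$$

By Eq. (10), $\xi^2\ge N^{-1/2+\delta}$ for large $N$. This again exceeds the claimed bound, and completes the proof of parts (b) and (c). ∎

## Two-Mode Systems

For $\chi J_x^2-K(t)J_z$, start with all $N$ spins along $z$. Let $2k$ be the number of flipped spins, and put

$$
\mathcal N=N+1,\qquad K_0=k+\tfrac14,\qquad E=\frac{2J_x^2+1/4}{\mathcal N},\qquad u=\frac{4K(t)}{\chi\mathcal N}.
$$

The matrix elements in Methods keep their form, with the eigenvalue $k+\frac14$ in place of $k+\frac12$. The oscillator is now one-dimensional, with even wave functions. Lemmas 1 and 3 are unchanged.

Equation (10) holds with $2\langle E_\theta\rangle$ in place of $\langle E_\theta\rangle$, up to the corresponding contrast factor and terms of order $1/N$. The means of $b^2,b^4,b^6$ and $a^2$ are $\frac12,\frac34,\frac{15}8$ and $\frac12$. In Lemma 2, this replaces $8\Lambda$ by $6\Lambda$ and $32\Lambda^2$ by $24\Lambda^2$. In the large-gain case, $\phi_\varepsilon$ has amplitude proportional to $\varepsilon^{1/2}$, which only strengthens the bound.

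The theorem follows with $\kappa=(2/9)^{1/4}$ and $t_0=\frac14\ln[\sqrt2N/(3\sigma)]$.

As a check, set $K(t)=0$. Then $\beta=(1,-2t)$ and $\Lambda\sim2\tau^3/3N$. Restoring physical time, the two-mode form of Eq. (4) becomes

$$
\xi^2\simeq\frac1{(N\chi t)^2}+\frac{N^2(\chi t)^4}{6},
$$

which is the one-axis twisting result of Kitagawa and Ueda [5].
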